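\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\rb}{\partial^*\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Optimal estimates for accumulated spectrograms]{Optimal level-set estimates and boundary asymptotics for accumulated spectrograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the size and the shape of the error made when a domain $\Omega\subset\R^{2d}$ is
approximated by its accumulated spectrogram $\rho_\Omega$. For every square-integrable window,
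the set where $|\rho_\Omega-1_\Omega|>\delta$ has measure at most a constant times the
perimeter of $\Omega$. For well-localized windows the constant is $O(\delta^{-1+1/(2d)})$, and no
window admits a better exponent. For an arbitrary window and the dilates of an arbitrary set of
finite perimeter we find the exact asymptotics of the $L^1$ error, and we show that the
accumulated spectrogram tends to one and the same value at all points of the reduced boundary.
Outside a degenerate case, which does occur, it has an explicit profile across the boundary, and
one of its level sets recovers the domain with an error of smaller order than the perimeter.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Localization operators and accumulated spectrograms}
Fix a window $g\in L^2(\R^d)$ with $\|g\|_2=1$, and write $n=2d$. For $z=(x,\xi)\in\R^n$ let
$\pi(z)f(t)=e^{2\pi i\xi t}f(t-x)$. The short-time Fourier transform is
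$V_gf(z)=\ip{f}{\pi(z)g}$, and the time-frequency localization operator \cite{da88} of a Borel set
$\Omega\subset\R^n$ is
\[
H_\Omega f=\int_\Omega V_gf(z)\,\pi(z)g\,dz .
\]
If $0<|\Omega|<\infty$, its eigenvalues $1\ge\lambda_1^\Omega\ge\lambda_2^\Omega\ge\dots\ge0$ add
up to $|\Omega|$. Let $h_k^\Omega$ be corresponding orthonormal eigenfunctions. Abreu,
Gr\"ochenig and Romero \cite{AGR} introduced the \emph{accumulated spectrogram}
\[
\rho_\Omega=\sum_{k=1}^{A_\Omega}|V_gh_k^\Omega|^2,\qquad A_\Omega=\lceil|\Omega|\rceil .
\]
Unless we say otherwise, our statements hold for every choice of the eigenfunctions.

Put $\Theta=|V_gg|^2$, let $M^*$ be the class of windows with $\int|z|\Theta(z)\,dz<\infty$, and
let $|\partial\Omega|$ denote the perimeter in the sense of De Giorgi. It was shown in \cite{AGR}
that $\rho_{R\Omega}(R\,\cdot)\to1_\Omega$ in $L^1$ as $R\to\infty$. For $g\in M^*$ and domains
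that are not too small, the same paper gives
\begin{equation}\label{eq_agr}
\|\rho_\Omega-1_\Omega\|_1\lesssim\sqrt{|\Omega|\,|\partial\Omega|},\qquad
\big|\{|\rho_\Omega-1_\Omega|>\delta\}\big|\lesssim\delta^{-2}|\partial\Omega| .
\end{equation}
Abreu, Pereira and Romero \cite{APR} improved the first estimate to
\begin{equation}\label{eq_apr}
\|\rho_\Omega-1_\Omega\|_1\lesssim|\partial\Omega|\qquad(g\in M^*,\ |\partial\Omega|\ge1),
\end{equation}
and proved that this order is attained by balls. By Chebyshev's inequality, \eqref{eq_apr} turns
$\delta^{-2}$ into $\delta^{-1}$ in \eqref{eq_agr}. To our knowledge these are the best known
bounds. They do not say what the true dependence on $\delta$ is, whether $M^*$ is needed, what the
leading term of the error is, or how $\rho_\Omega$ passes from $1$ to $0$. We address these four
questions.

\subsection{The optimal weak-type estimate}
Our first result removes the hypothesis on the window from the level-set estimate, and lowers the
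exponent for windows such that
\begin{equation}\label{eq_Ms}
\int_{\R^n}(1+|z|)^s\,|V_gg(z)|\,dz<\infty .
\end{equation}

\begin{theo}\label{th_weak}
Let $\Omega\subset\R^{2d}$ have finite measure and finite perimeter, and let $0<\delta<1$.
\begin{itemize}
\item[(a)] Let $g$ be any window and let $r>0$ satisfy $\int_{|z|>r}\Theta\le\delta/8$. If
$|\partial\Omega|\ge1$, then
\[
\big|\{|\rho_\Omega-1_\Omega|>\delta\}\big|\le C_g\,\frac{1+r}{\delta}\,|\partial\Omega| .
\]
\item[(b)] If $g$ satisfies \eqref{eq_Ms} for some $s>0$ and $|\Omega|\ge1$, then
\begin{equation}\label{eq_weak}
\big|\{|\rho_\Omega-1_\Omega|>\delta\}\big|\le C_{g,s}\,\delta^{-\gamma}\,|\partial\Omega|,
\qquad \gamma=\max\Big\{1-\frac1{2d},\ \frac1{2s}\Big\}.
\end{equation}
\end{itemize}
\end{theo}

The exponent $\gamma$ is optimal for all $d$ and $s$.

\begin{theo}\label{th_sharp}
\begin{itemize}
\item[(a)] For every window $g$ and all small $\delta>0$ there are a finite union of balls
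$\Omega$ with $|\Omega|=1$, and a choice of $h_1^\Omega$, such that
\[
\big|\{|\rho_\Omega-1_\Omega|>\delta\}\big|\ge c_g\,\delta^{-1+1/(2d)}\,|\partial\Omega|,
\qquad\text{where } c_g>0 .
\]
\item[(b)] For every $s>0$ there is a window satisfying \eqref{eq_Ms} for which the inequality in
\eqref{eq_weak} fails, already on balls, with any exponent smaller than $1/(2s)$.
\end{itemize}
\end{theo}

For example, if $d=1$ and $g$ is a Schwartz function, the correct factor in the second estimate
of \eqref{eq_agr} is $\delta^{-1/2}$. Since \eqref{eq_Ms} with $s=1/2$ implies $g\in M^*$
(see \eqref{eq_beta}), the exponent $1$ cannot be lowered on the whole class $M^*$.

\subsection{The boundary layer}\label{sec_layer}
We turn to the dilates $R\Omega$ of a fixed set with $0<|\Omega|<\infty$ and finite perimeter. Let
$\rb$ be its reduced boundary, $\sigma$ the surface measure on $\rb$, and $\nu=\nu(p)$ the outer
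unit normal at $p\in\rb$. Integrals against $d\sigma$ are taken over $\rb$.

To a unit vector $\nu=(a,b)\in\R^d\times\R^d$ we attach the self-adjoint operator
$X_\nu=a\cdot t+\frac1{2\pi i}\,b\cdot\nabla$ on $L^2(\R^d)$ and the function
\[
F_\nu(t)=\|1_{(-\infty,t]}(X_\nu)g\|_2^2,\qquad t\in\R .
\]
It is a continuous distribution function, and $Y_\nu$ denotes a random variable with this
distribution. For $d=1$ the density of $Y_\nu$ is $|g|^2$ if $\nu=(1,0)$ and $|\hat g|^2$ if
$\nu=(0,1)$; the other directions correspond to fractional Fourier transforms. For $0<u<1$ define
the quantiles and their boundary integrals by
\[
[q^-_\nu(u),q^+_\nu(u)]=\{t:F_\nu(t)=u\},\qquad b^\pm(u)=\int q^\pm_\nu(u)\,d\sigma .
\]
We call $\nu$ \emph{gap-free} if $F_\nu$ is strictly increasing, and then write $q_\nu$ for
$q_\nu^\pm$. For every window, almost every direction is gap-free (Lemma~\ref{lem_gap}).

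By Lemma~\ref{lem_crit} there is exactly one $u_*=u_*(g,\Omega)\in(0,1)$ with
\[
b^-(u_*)\le0\le b^+(u_*).
\]
We call it the \emph{critical level}. We let $\tau_\nu$ be a convex combination of $q^-_\nu(u_*)$
and $q^+_\nu(u_*)$, with weights independent of $\nu$, such that $\int\tau_\nu\,d\sigma=0$.

\begin{theo}\label{th_profile}
Let $g$ be any window, and let $\Omega$ have finite positive measure and finite perimeter.
\begin{itemize}
\item[(a)] For every $p\in\rb$, with $\nu=\nu(p)$, as $R\to\infty$ and locally uniformly in
$w\in\R^{2d}$,
\begin{equation}\label{eq_bracket}
F_\nu\big(q_\nu^-(u_*)-w\cdot\nu\big)-o(1)\le\rho_{R\Omega}(Rp+w)\le
F_\nu\big(q_\nu^+(u_*)-w\cdot\nu\big)+o(1).
\end{equation}
In particular $\rho_{R\Omega}(Rp)\to u_*$. If $\nu$ is gap-free, then
$\rho_{R\Omega}(Rp+w)\to F_\nu(\tau_\nu-w\cdot\nu)$.
\item[(b)] Suppose that $\Omega$ is a bounded $C^1$ domain and that all directions are gap-free.
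Let $t_R(z)$ be the signed distance from $z$ to $\partial(R\Omega)$, positive outside, and let
$\nu_z$ be the normal at a nearest boundary point. Then
\[
\sup_{z\in\R^{2d}}\big|\rho_{R\Omega}(z)-F_{\nu_z}\big(\tau_{\nu_z}-t_R(z)\big)\big|
\longrightarrow0 .
\]
\end{itemize}
\end{theo}

One may hope that the limit in (a) is determined by the normal even when there are gaps. This is
false: in Proposition~\ref{prop_gap} both bounds in \eqref{eq_bracket} are attained, on different
parts of one side of a square. Gaps do not affect the next result.

\begin{theo}\label{th_L1}
Let $0<|\Omega|<\infty$.
\begin{itemize}
\item[(a)] If $|\partial\Omega|<\infty$ and $g\in M^*$, then
\[
\lim_{R\to\infty}\frac{\|\rho_{R\Omega}-1_{R\Omega}\|_1}{R^{2d-1}}
=\int\E|Y_\nu-\tau_\nu|\,d\sigma\in(0,\infty).
\]
\item[(b)] If $|\partial\Omega|<\infty$ and $g\notin M^*$, then
$\|\rho_{R\Omega}-1_{R\Omega}\|_1=(\frac12+o(1))\,\|1_{R\Omega}*\Theta-1_{R\Omega}\|_1$.
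\item[(c)] If $|\partial\Omega|=\infty$ or $g\notin M^*$, then
$R^{1-2d}\|\rho_{R\Omega}-1_{R\Omega}\|_1\to\infty$.
\end{itemize}
\end{theo}

Thus finite perimeter and $g\in M^*$ are both necessary for the rate in \eqref{eq_apr}. (In
particular, the upper bound in \cite[Theorem 1.6]{APR} has to be read with $g\in M^*$.)

\subsection{Universality and Ginibre's edge law}
For the Gaussian $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, every $Y_\nu$ has density
$\sqrt2\,e^{-2\pi t^2}$. Hence $u_*=1/2$ and $\tau_\nu=0$, and for every set of finite perimeter
\[
\rho_{R\Omega}(Rp+w)\to\tfrac12\erfc\big(\sqrt{2\pi}\,w\cdot\nu(p)\big),\qquad
\|\rho_{R\Omega}-1_{R\Omega}\|_1\sim\frac{|\partial\Omega|}{\sqrt2\,\pi}\,R^{2d-1}.
\]
When $\Omega$ is a disk, the first formula is the edge law of the Ginibre ensemble \cite{FH}. In
general $\rho_\Omega$ is the one-point intensity of a finite Weyl--Heisenberg ensemble
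\cite{AGR2}, and Theorem~\ref{th_profile} describes its edge. The bulk limit $1_\Omega$ does not
see the window. The edge does see it, while the global shape of $\Omega$ enters, in gap-free
directions, only through the number $u_*$.

\subsection{Technical overview and related work}
The asymptotic results rest on a two-term Weyl law, Theorem~\ref{th_weyl}. For Schwartz windows
and $C^2$ domains this law is due to Oldfield \cite{Ol}. The functions $F_\nu$, their
description by metaplectic rotations, and the cancellation of their means by the divergence
theorem all appear in his paper. For analogues on manifolds see Charles and Estienne \cite{CE}
and Apredoaei \cite{Ap}; the latter also finds the boundary behavior of the kernels of polynomials
in a Toeplitz operator, for smooth domains. Error-function interfaces for spectral projections of
Toeplitz operators with smooth symbols were studied by Zelditch and Zhou \cite{ZZ}. For $d=1$ and
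the Gaussian window, Camper and Guan \cite{CG} showed that the two-term law is equivalent to the
eigenvalue profile conjectured by Halvdansson \cite{Ha} (without its rate), and verified it for
certain infinite unions of disks. We prove the law for all windows and all sets of finite
perimeter. We give no rate of convergence, and by \cite[Theorem 1.2]{CG} there is none for the
eigenvalue profile in this generality.

Our proof uses no symbolic calculus. It combines De Giorgi's blow-up theorem with a dominated
convergence lemma for boundary layers, which is in the spirit of D\'avila's formula for the total
variation \cite{Dav}. Rough windows are reached by observing that $H_\Omega$ depends continuously
on $g$ in operator norm, uniformly in $\Omega$.

Theorem~\ref{th_weak} combines a stopping-time covering, as in Gustin's boxing inequality
\cite{Gu}, with an estimate for the individual eigenfunctions near the cut-off. For eigenvalue
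counts, much better dependence on the threshold is known when the boundary has additional
regularity \cite{MR,MRSV}. The sets in Theorem~\ref{th_sharp}(a) consist of many tiny balls, and
are not uniformly regular in that sense.

\subsection{Organization}
Sections \ref{sec_tools} and \ref{sec_bv} contain the operator-theoretic and geometric tools, and
Section~\ref{sec_eig} treats the eigenvalues. Theorems \ref{th_weak}, \ref{th_profile} and
\ref{th_L1} are proved in Section~\ref{sec_proofs}. Section~\ref{sec_ret} applies them to the
retrieval of $\Omega$, and Section~\ref{sec_sharp} gives the examples that show sharpness.

\section{Phase-space tools}\label{sec_tools}

\subsection{Operators and their diagonals}
We use the basic properties of $V_g$ from \cite[Chapter 3]{gr01}. For every Borel set $E$ we have
$H_E=V_g^*1_EV_g$, $0\le H_E\le I$, $H_{E^c}=I-H_E$ and $\pi(z)^*H_E\pi(z)=H_{E-z}$. When two
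normalized windows are involved we indicate them by superscripts. Since
$\|V_g-V_{g'}\|=\|g-g'\|_2$,
\begin{equation}\label{eq_pert}
\|H_E^g-H_E^{g'}\|\le2\|g-g'\|_2 .
\end{equation}

For a bounded operator $T$ put $\widetilde T(z)=\ip{T\pi(z)g}{\pi(z)g}$. Then
$\widetilde{H_E}=1_E*\Theta$, and $\tr T=\int\widetilde T$ if $T$ is of trace class. Also
$\rho_\Omega=\widetilde{P_\Omega}$, where $P_\Omega$ is the orthogonal projection onto the span of
$h_1^\Omega,\dots,h^\Omega_{A_\Omega}$. For an even integrable function $\eta\ge0$ define
\[
\omega_{\eta,E}(z)=\int\eta(y)\,|1_E(z+y)-1_E(z)|\,dy .
\]
As $\Theta$ is an even probability density, $\omega_{\Theta,E}$ equals $\widetilde{H_E}$ on $E^c$
and $1-\widetilde{H_E}$ on $E$. Therefore
\begin{equation}\label{eq_diag}
0\le(H_E-H_E^2)^{\sim}\le\omega_{\Theta,E},\qquad
\big|\big(1_{(1/2,1]}(H_E)\big)^\sim-1_E\big|\le2\omega_{\Theta,E}.
\end{equation}

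Let $0<|\Omega|<\infty$, and abbreviate $A=A_\Omega$, $\lambda_k=\lambda_k^\Omega$. Because
$\sum\lambda_k\in(A-1,A]$, we have $\lambda_A>0$ and $\lambda_{A+1}<1$. From
$\lambda_AP_\Omega\le H_\Omega$ and $(1-\lambda_{A+1})(I-P_\Omega)\le I-H_\Omega$ we get
\begin{equation}\label{eq_point}
|\rho_\Omega-1_\Omega|\le\max\{\lambda_A^{-1},(1-\lambda_{A+1})^{-1}\}\,\omega_{\Theta,\Omega}.
\end{equation}
We also need two identities from \cite[Lemma 2.1]{AGR} and \cite{APR}:
\begin{gather}
D(\Omega):=\tr(H_\Omega-H_\Omega^2)=\tfrac12\|\omega_{\Theta,\Omega}\|_1
=\tfrac12\int\Theta(y)\,|\Omega\triangle(\Omega-y)|\,dy,\label{eq_D}\\
\|\rho_\Omega-1_\Omega\|_1=\sum_{k\le A}(1-\lambda_k)+\sum_{k>A}\lambda_k\ge D(\Omega).
\label{eq_L1}
\end{gather}
The first follows from $\tr(H_\Omega H_{\Omega^c})=\int_\Omega\int_{\Omega^c}\Theta(z-w)\,dw\,dz$.
The second follows from $0\le\rho_\Omega\le1$, $\int\rho_\Omega=A$ and
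$\int_\Omega\rho_\Omega=\sum_{k\le A}\lambda_k$.

\subsection{Half-spaces}
Let $\Pi_\nu=\{z:z\cdot\nu<0\}$, and note that $\pi(z)^*X_\nu\pi(z)=X_\nu+z\cdot\nu$. The group of
orthogonal symplectic matrices $U$ acts transitively on the unit sphere. To each $U$ belongs a
unitary metaplectic operator $\mathcal U$ with $\mathcal UX_\nu\mathcal U^*=X_{U\nu}$ and
$\mathcal UH^g_E\mathcal U^*=H^{\mathcal Ug}_{UE}$. It preserves, for each $k$, the span of the
Hermite functions of total degree $k$; see \cite[Chapter 4]{Fo}.

\begin{lemma}\label{lem_half}
\begin{itemize}
\item[(a)] $F_\nu$ is continuous, the map $\nu\mapsto F_\nu$ is continuous in the supremum norm,
$\|F^g_\nu-F^{g'}_\nu\|_\infty\le2\|g-g'\|_2$, and $H_{\Pi_\nu}=I-F_\nu(X_\nu)$.
\item[(b)] If the random vector $Z$ has density $|V_{g'}g|^2$, then $Z\cdot\nu$ has the law of
$Y^g_\nu-Y^{g'}_\nu$, the two terms being independent. If $g\in M^*$, then $\E|Y_\nu|$ is bounded
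and $\E Y_\nu$ is a linear function of $\nu$.
\item[(c)] If $1_{E_j}\to1_{\Pi_\nu}$ locally in measure and $\psi\in C[0,1]$, then
$\psi(H_{E_j})\to\psi(H_{\Pi_\nu})$ strongly, and locally uniformly in $w$
\[
\psi(H_{E_j})^\sim(w)\longrightarrow\E\,\psi\big(1-F_\nu(Y_\nu+w\cdot\nu)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\nu=e_1$, the operator $X_\nu$ is multiplication by $t_1$, so $F_\nu$ is continuous. By
Plancherel's theorem in $\xi$, $H_{\Pi_\nu}$ is multiplication by
$\int_{x_1<0}|g(t-x)|^2dx=1-F_{e_1}(t_1)$. A metaplectic operator carries both facts to any $\nu$.
The characteristic function $\ip{e^{itX_\nu}g}{g}$ is continuous in $\nu$, since $e^{itX_\nu}$ is
a time-frequency shift times a continuous phase. So the law of $Y_\nu$ is weakly continuous in
$\nu$, and continuity of the limiting distribution function makes the convergence uniform. The
dependence on $g$ is clear from the definition.

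(b) By (a),
\[
\Prob(Z\cdot\nu<t)=\ip{H^{g'}_{\Pi_\nu+t\nu}g}{g}=1-\E F^{g'}_\nu(Y^g_\nu-t)
=\Prob(Y^g_\nu-Y^{g'}_\nu<t).
\]
Let $g\in M^*$. Taking $g'=g$, we see that the difference of two independent copies of $Y_\nu$ is
integrable, and hence so is $Y_\nu$. Now take $g'=\varphi$, so that $Y^{g'}_\nu$ is a centered
Gaussian whose law does not depend on $\nu$. All coordinates of $Z$ are then integrable, so
$\E|Y_\nu|\le\E|Z|+C$ and $\E Y_\nu=\nu\cdot\E Z$.

(c) We have $\|(H_{E_j}-H_{\Pi_\nu})f\|_2\le\|(1_{E_j}-1_{\Pi_\nu})V_gf\|_2\to0$. Strong
convergence passes to polynomials and then to $\psi$. It is uniform on the compact sets
$\{\pi(w)g:|w|\le r\}$, and (a) identifies the limit.
\end{proof}

By (a), for fixed $u$ the quantiles $q^\pm_\nu(u)$ are bounded semicontinuous functions of $\nu$.
For $u<u'$ we have $q_\nu^+(u)<q_\nu^-(u')$. Both $q_\nu^\pm(u')$ tend to $q^+_\nu(u)$ as
$u'\downarrow u$, and to $q^-_\nu(u)$ as $u'\uparrow u$. The functions $b^\pm$ inherit these
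properties.

\begin{lemma}\label{lem_gap}
Identify $\R^{2d}$ with $\mathbb C^d$. For every window and every $\nu$, the direction
$e^{i\theta}\nu$ is gap-free for almost every $\theta$. Hence almost every direction is gap-free.
\end{lemma}

\begin{proof}
We may assume that $\nu=e_1$. Write $g=\sum_{k\ge0}g_k$, where $g_k$ is a combination of Hermite
functions of total degree $k$. Up to a phase and the sign of $\theta$, the metaplectic operator of
$z\mapsto e^{i\theta}z$ multiplies $g_k$ by $e^{ik\theta}$. So for an interval $J$ with rational
endpoints,
\[
\Prob(Y_{e^{i\theta}\nu}\in J)=\Big\|\sum_{k\ge0}e^{\pm ik\theta}\,1_J(t_1)g_k\Big\|_2^2 .
\]
Suppose that this vanishes for a set of $\theta$ of positive measure. The inner product of the sum
with any fixed vector is a Hardy space function of $e^{\pm i\theta}$, and so it vanishes
identically. Thus $1_J(t_1)g_k=0$ for all $k$. As $g_k$ is real analytic, $g=0$, which is absurd.
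There are countably many $J$, and Fubini's theorem gives the last claim.
\end{proof}

\section{Estimates for sets of finite perimeter}\label{sec_bv}

We use the following standard facts about a set $E$ of finite measure and finite perimeter
\cite{EG,Mag}. Its distributional gradient is $-\nu\sigma$, the mass of $\sigma$ is $|\partial E|$,
and $\int\nu\,d\sigma=0$. For every $p\in\partial^*E$, $1_{R(E-p)}\to1_{\Pi_{\nu(p)}}$ locally in
measure as $R\to\infty$ (De Giorgi). For open cubes $Q$ there is the relative isoperimetric
inequality $\min\{|Q\cap E|,|Q\setminus E|\}^{1-1/n}\le C_n\sigma(Q)$. The isoperimetric
inequality shows that $|E|\ge1$ implies $|\partial E|\ge1$.

For $y\in\R^n$ and a test function $f$, the divergence theorem gives
\[
\int\big(1_E(z)-1_E(z+y)\big)f(z)\,dz=\int_0^1\!\!\int f(p-\theta y)\,y\cdot\nu\,d\sigma(p)\,d\theta .
\]
This is an identity between finite measures. Taking total variations, for every Borel $f\ge0$,
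\begin{equation}\label{eq_meas}
\int|1_E(z)-1_E(z+y)|\,f(z)\,dz\le\int_0^1\!\!\int f(p-\theta y)\,|y\cdot\nu|\,d\sigma(p)\,d\theta .
\end{equation}
In particular $\|\omega_{\eta,E}\|_1\le|\partial E|\int|y|\eta(y)\,dy$, as in
\cite[Lemma 3.2]{AGR}. The difference quotients $R(1_\Omega(\cdot+y/R)-1_\Omega)$ converge to
$y\cdot\nabla1_\Omega$ as distributions. So \eqref{eq_meas} and the lower semicontinuity of the
total variation give, for $\Omega$ as in Section~\ref{sec_layer},
\begin{equation}\label{eq_cov}
\lim_{R\to\infty}R^{1-n}|R\Omega\triangle(R\Omega-y)|=\int|y\cdot\nu|\,d\sigma\ge c_\Omega|y| .
\end{equation}
Here $c_\Omega>0$, since a set of finite positive measure is not invariant along any direction.

\subsection{A weak-type bound for regularization}

\begin{lemma}\label{lem_cz}
Let $0<\alpha\le n/(n-1)$, and suppose that $\int_{|y|>r}\eta\le r^{-\alpha}$ for all $r>0$. Then
\[
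|\{\omega_{\eta,E}>\delta\}|\le C_{n,\alpha}\,\delta^{-1/\alpha}\,|\partial E|,\qquad\delta>0 .
\]
\end{lemma}

\begin{proof}
Let $L=(2/\delta)^{1/\alpha}$ and tile $\R^n$ by cubes of side $L$. Fix one of them, $Q$, and let
$Q^*$ be the concentric cube of side $3L$. Let $S$ be one of the sets $Q^*\cap E$ and
$Q^*\setminus E$, chosen so that $|S|\le|Q^*|/2$. For $z\in Q\setminus S$ we have
\begin{equation}\label{eq_cz}
\omega_{\eta,E}(z)\le\delta/2+(1_S*\eta)(z).
\end{equation}

Let $Q_i$ be the maximal dyadic subcubes of $Q^*$, including possibly $Q^*$ itself, with
$|S\cap Q_i|\ge2^{-n-1}|Q_i|$, and let $r_i$ be their sides. They cover $S$ up to a null set. By
maximality, or by the choice of $S$, also $|S\cap Q_i|\le|Q_i|/2$. The relative isoperimetric
inequality gives $\sum_ir_i^{n-1}\lesssim\sigma(Q^*)$.

Put $\ell_i=3L\,(r_i/3L)^{1-1/n}\ge r_i$, and let $W$ be the union of the $\ell_i$-neighborhoods
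of the cubes $Q_i$. Then $|W|\lesssim\sum\ell_i^n=3L\sum r_i^{n-1}$. Since $\alpha(1-1/n)\le1$, we
have $\ell_i^{-\alpha}\le(3L)^{-\alpha}\cdot3L/r_i$, and hence
\[
\int_{W^c}1_S*\eta\le\sum_ir_i^n\ell_i^{-\alpha}\le\frac\delta2\cdot3L\sum_ir_i^{n-1}.
\]
By \eqref{eq_cz} and Chebyshev's inequality,
$|Q\cap\{\omega_{\eta,E}>\delta\}|\lesssim L\,\sigma(Q^*)$. The cubes $Q^*$ have bounded overlap,
and we sum over $Q$.
\end{proof}

\subsection{Dominated convergence in the boundary layer}

\begin{lemma}\label{lem_dct}
Let $\Omega$ have finite positive measure and finite perimeter. Let $\eta$ be even and strictly
positive, with $\int(1+|y|)\eta(y)\,dy<\infty$. Let $\Phi_R$ be Borel functions on $\R^n$ with
$|\Phi_R|\le C\omega_{\eta,R\Omega}$, and let $\Phi$ be a Borel function on $\rb\times\R$. Assume
that, as $R\to\infty$ (possibly along a sequence), for $\sigma$-almost every $p$
\[
\Phi_R(Rp+w)\longrightarrow\Phi(p,w\cdot\nu(p))\quad\text{locally in measure in }w .
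\]
Then $R^{1-n}\int\Phi_R\to\int\!\int_\R\Phi(p,t)\,dt\,d\sigma(p)$.
\end{lemma}

\begin{proof}
Write $\omega_R=\omega_{\eta,R\Omega}>0$, and define a measure $\mu_R$ by
\[
\int f\,d\mu_R=\int\!\!\int_0^1\!\!\int_{\R^n}f(Rp-\theta y)\,|y\cdot\nu|\,\eta(y)\,dy\,d\theta\,d\sigma(p).
\]
By \eqref{eq_meas} for $E=R\Omega$, the measure $\mu_R-R^{1-n}\omega_R\,dz$ is non-negative. By
\eqref{eq_cov} and dominated convergence, its mass tends to $0$. The functions
$f_R=\Phi_R/\omega_R$ are uniformly bounded, so
\[
R^{1-n}\int\Phi_R=\int f_R\,d\mu_R+o(1).
\]
By De Giorgi's theorem, $\omega_R(Rp+w)$ converges locally in measure to
$\omega_{\eta,\Pi_\nu}(w)=o_\nu(w\cdot\nu)$, where
\[
o_\nu(t):=\int_{y\cdot\nu>|t|}\eta(y)\,dy>0 .
\]
So $f_R(Rp+w)\to f_p(w\cdot\nu)$ locally in measure, with $f_p=\Phi(p,\cdot)/o_\nu$. We apply
dominated convergence first in $y$ and then in $(\theta,p)$. It remains to note that
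\[
\int_{\R^n}\int_0^1f_p(-\theta\,y\cdot\nu)\,|y\cdot\nu|\,d\theta\,\eta(y)\,dy
=\int_\R f_p(t)\,o_\nu(t)\,dt=\int_\R\Phi(p,t)\,dt .
\]
Indeed, the inner integral on the left is the integral of $f_p$ over the interval between $0$ and
$-y\cdot\nu$, and $\eta$ is even.
\end{proof}

\section{The eigenvalues}\label{sec_eig}

We write $N_\Omega(\lambda)=\#\{k:\lambda_k^\Omega>\lambda\}$.

\subsection{A two-term Weyl law}
In this subsection $\Omega$ is a fixed set of finite positive measure and finite perimeter.

\begin{lemma}\label{lem_crit}
For every window there is exactly one $u_*\in(0,1)$ with $b^-(u_*)\le0\le b^+(u_*)$.
\end{lemma}

\begin{proof}
Uniqueness holds because $b^+(u)<b^-(u')$ for $u<u'$. For existence it suffices to show that $b^-$
takes a negative value and $b^+$ a positive one, since then $u_*=\sup\{u:b^-(u)<0\}$ works. We
prove the first claim; the second is symmetric.

Suppose that $b^-\ge0$ on $(0,1)$. For $u\le1/2$ the positive part of $q^-_\nu(u)$ is bounded
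uniformly in $u$ and $\nu$. Hence the integral of its negative part against $\sigma$ is bounded
uniformly in $u$. The same is true for $u\ge1/2$ by monotonicity. The function $q_\nu^-$ on $(0,1)$
has the law of $Y_\nu$, so $\int\E(Y_\nu)_-\,d\sigma<\infty$. Let $Z$ have density
$|V_\varphi g|^2$. By \eqref{eq_cov}, $\int\nu\,d\sigma=0$ and Lemma~\ref{lem_half}(b),
\[
c_\Omega\,\E|Z|\le\E\int|Z\cdot\nu|\,d\sigma=2\int\E(Z\cdot\nu)_-\,d\sigma<\infty .
\]
Therefore $\E|Y_\nu|$ is bounded and $\E Y_\nu=\nu\cdot\E Z$, which gives
$\int_0^1b^-(u)\,du=\int\E Y_\nu\,d\sigma=0$. This is impossible for a non-negative, strictly
increasing function.
\end{proof}

\begin{prop}\label{prop_trace}
Let $g\in M^*$, and let $\psi\in C[0,1]$ satisfy $|\psi(t)|\le Ct(1-t)$. Then
\[
\lim_{R\to\infty}R^{1-n}\tr\psi(H_{R\Omega})=\int\!\!\int_\R\psi(1-F_\nu(t))\,dt\,d\sigma .
\]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem_dct} to $\Phi_R=\psi(H_{R\Omega})^\sim$ with $\eta=\Theta+e^{-|y|^2}$.
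The domination follows from \eqref{eq_diag}. Since
$\Phi_R(Rp+w)=\psi(H_{R(\Omega-p)})^\sim(w)$, Lemma~\ref{lem_half}(c) gives the convergence, with
$\Phi(p,t)=\E\,\psi(1-F_\nu(Y_\nu+t))$. As $Y_\nu$ is integrable, so is $F_\nu(1-F_\nu)$, and
Fubini's theorem gives $\int\Phi(p,t)\,dt=\int\psi(1-F_\nu(t))\,dt$.
\end{proof}

\begin{theo}\label{th_weyl}
For every window and every $u\in(0,1)$, as $R\to\infty$,
\begin{equation}\label{eq_weyl}
b^-(u)-o(1)\le\frac{N_{R\Omega}(1-u)-R^{2d}|\Omega|}{R^{2d-1}}\le b^+(u)+o(1).
\end{equation}
Moreover, with $A=A_{R\Omega}$, both $\lambda^{R\Omega}_A$ and $\lambda^{R\Omega}_{A+1}$ tend to
$1-u_*$.
\end{theo}

The bounds in \eqref{eq_weyl} coincide for all but countably many $u$, and for all $u$ if
$\sigma$-almost every normal is gap-free.

\begin{proof}
First let $g\in M^*$. For small $\eps>0$ choose a continuous $\chi$ with
$1_{(1-u+\eps,1]}\le\chi\le1_{(1-u,1]}$, and put $\psi(t)=\chi(t)-t$. Then
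$N_{R\Omega}(1-u)-|R\Omega|\ge\tr\psi(H_{R\Omega})$, and
\[
\int_\R\psi(1-F_\nu(t))\,dt\ge\int_\R\big(1_{\{t<q^-_\nu(u-\eps)\}}-\Prob(t<Y_\nu)\big)\,dt
=q_\nu^-(u-\eps)-\E Y_\nu .
\]
By Lemma~\ref{lem_half}(b), $\int\E Y_\nu\,d\sigma=0$. So Proposition~\ref{prop_trace} bounds the
lower limit of the quotient in \eqref{eq_weyl} from below by $b^-(u-\eps)$, and we let $\eps\to0$.
The upper bound follows in the same way from $1_{(1-u,1]}\le\chi\le1_{(1-u-\eps,1]}$.

For a general $g$, take a normalized Schwartz function $g'$ with $2\|g-g'\|_2\le\eps$. By
\eqref{eq_pert} and the min-max principle,
\[
N^{g'}_{R\Omega}(1-u+\eps)\le N^g_{R\Omega}(1-u)\le N^{g'}_{R\Omega}(1-u-\eps).
\]
By Lemma~\ref{lem_half}(a), $q_\nu^{-,g'}(u-\eps)\ge q_\nu^{-,g}(u-2\eps)$ and
$q_\nu^{+,g'}(u+\eps)\le q_\nu^{+,g}(u+2\eps)$. Thus all limit points of the quotient lie between
$b^-(u-2\eps)$ and $b^+(u+2\eps)$, and \eqref{eq_weyl} follows.

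If $u<u_*$, then $b^+(u)<0$. So for large $R$ we have $N_{R\Omega}(1-u)<A$, that is,
$\lambda_A^{R\Omega}\le1-u$. If $u>u_*$, then $b^-(u)>0$. So for large $R$ we have
$N_{R\Omega}(1-u)\ge A+1$, that is, $\lambda^{R\Omega}_{A+1}>1-u$.
\end{proof}

\subsection{The eigenvalues between the cut-off and one half}
Here $\Omega$ varies, and constants depend only on $g$. Let $A=A_\Omega$, $N=N_\Omega(1/2)$ and
\[
J=\{k:\min\{A,N\}<k\le\max\{A,N\}\}.
\]
If $J\ne\emptyset$, put $\eps_\Omega=\lambda_A$ when $A>N$, and $\eps_\Omega=1-\lambda_{A+1}$ when
$A<N$. Then $0<\eps_\Omega\le1/2$, and $\eps_\Omega\le\lambda_k\le1-\eps_\Omega$ for all $k\in J$.

\begin{lemma}\label{lem_J}
\begin{itemize}
\item[(a)] If $|\partial\Omega|\ge1$, then $\#J\lesssim|\partial\Omega|$.
\item[(b)] If $|\Omega|\ge1$ and $J\neq\emptyset$, then
$\#J\lesssim\int\min\{\omega_{\Theta,\Omega},\eps_\Omega\}$.
\end{itemize}
\end{lemma}

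\begin{proof}
(a) Fix a normalized Schwartz function $g'$ with $\|g-g'\|_2\le1/8$. By \eqref{eq_pert},
$N^{g'}_\Omega(3/4)\le N\le N^{g'}_\Omega(1/4)$. For $\lambda\in\{1/4,3/4\}$ we have
$|1_{\{t>\lambda\}}-t|\le4t(1-t)$ on $[0,1]$. Summing over the eigenvalues, as in
\cite[Lemma 3.3]{AGR}, gives
$|N^{g'}_\Omega(\lambda)-|\Omega||\le4D^{g'}(\Omega)\lesssim|\partial\Omega|$.

(b) We first show that $D(\Omega)\gtrsim1$. The function $f(y)=|\Omega\triangle(\Omega-y)|$ is
subadditive, and $\int(2|\Omega|-f)=2|\Omega|^2$. So its mean over any ball of volume at least
$2|\Omega|$ is at least $|\Omega|$. Let $B$ be a ball centered at $0$ on which $\Theta\ge1/2$, and
let $l\lesssim|\Omega|^{1/n}$ be a positive integer with $|lB|\ge2|\Omega|$. Since
$f(ly)\le lf(y)$, the mean of $f$ over $B$ is at least $|\Omega|/l\gtrsim1$. Now use \eqref{eq_D}.

If $A>N$, let $\Sigma=\sum_{k\ge A}\lambda_k$. As $|\Omega|>A-1$, we have
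$\Sigma\ge\sum_{k<A}(1-\lambda_k)$. Hence $2\Sigma\ge\#J-1$ and $2\Sigma\ge D(\Omega)\gtrsim1$. If
$A<N$, let $\Sigma=\sum_{k\le A}(1-\lambda_k)$. Then $\Sigma\ge\sum_{k>A}\lambda_k\ge\#J/2$. In
both cases $\#J\lesssim\Sigma$, and every term of $\Sigma$ is at most $\eps_\Omega\le1/2$.
Therefore
\[
\Sigma\le2\sum_k\min\{\lambda_k(1-\lambda_k),\eps_\Omega\}=2\tr T,\qquad
T=\min\{H_\Omega-H_\Omega^2,\eps_\Omega\},
\]
where $T$ is defined by the functional calculus. By \eqref{eq_diag},
$\widetilde T\le\min\{\omega_{\Theta,\Omega},\eps_\Omega\}$, and we integrate.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

We begin with the non-asymptotic estimates.

\begin{proof}[Proof of Theorem~\ref{th_weak}]
Let $\rho'=\sum_{k\in J}|V_gh_k^\Omega|^2$, so that $\|\rho'\|_1=\#J$. By \eqref{eq_diag},
$|\rho_\Omega-1_\Omega|\le2\omega_{\Theta,\Omega}+\rho'$, and hence
\begin{equation}\label{eq_split}
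\big|\{|\rho_\Omega-1_\Omega|>\delta\}\big|\le|\{\omega_{\Theta,\Omega}>\delta/4\}|+|\{\rho'>\delta/2\}| .
\end{equation}

(a) Let $\eta=\Theta\,1_{\{|y|\le r\}}$. Then
$\omega_{\Theta,\Omega}\le\omega_{\eta,\Omega}+\delta/8$ and
$\|\omega_{\eta,\Omega}\|_1\le r|\partial\Omega|$. Chebyshev's inequality bounds the right-hand
side of \eqref{eq_split} by $(8r|\partial\Omega|+2\#J)/\delta$, and Lemma~\ref{lem_J}(a) applies.

(b) \emph{Step 1.} Decreasing $s$ if necessary, we may assume that $s\le d/(2d-1)\le1$, so that
$\gamma=1/(2s)$. Let
\[
K=|V_gg|,\qquad\beta=(1+|y|)^sK,\qquad\eta=(1+|y|)^{-s}K .
\]
Then $\Theta=\beta\eta$ and $\int_{|y|>r}\eta\le\|\beta\|_1r^{-2s}$. The reproducing formula gives
$K\le K*K$. Since $K\le1$ and the weight $(1+|y|)^s$ is subadditive,
\begin{equation}\label{eq_beta}
\beta\le2\,\beta*K\le2\|\beta\|_1 .
\end{equation}
So $\Theta\lesssim\eta$, and Lemma~\ref{lem_cz} with $\alpha=2s$ yields
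\begin{equation}\label{eq_levels}
|\{\omega_{\Theta,\Omega}>t\}|+|\{\omega_{\eta,\Omega}>t\}|\lesssim t^{-\gamma}|\partial\Omega|,
\qquad t>0 .
\end{equation}
This controls the first term in \eqref{eq_split}. If $\gamma\ge1$, the second term is at most
$2\#J/\delta\lesssim\delta^{-\gamma}|\partial\Omega|$ by Lemma~\ref{lem_J}(a), and we are done.

\emph{Step 2.} Let $\gamma<1$ and $J\ne\emptyset$, and write $\eps=\eps_\Omega$. By
Lemma~\ref{lem_J}(b) and \eqref{eq_levels},
\begin{equation}\label{eq_Jbound}
\#J\lesssim\int_0^\eps|\{\omega_{\Theta,\Omega}>t\}|\,dt\lesssim\eps^{1-\gamma}|\partial\Omega| .
\end{equation}

\emph{Step 3.} Let $G=\{\omega_{\eta,\Omega}\le\delta\}$, $k\in J$ and $f=V_gh_k^\Omega$. The
eigenvalue equation gives $\lambda_k|f(z)|\le\int_\Omega K(z-w)|f(w)|\,dw$. For
$z\in G\setminus\Omega$, the Cauchy--Schwarz inequality and $K^2=\eta\beta$ imply
\[
\lambda_k^2|f(z)|^2\le\omega_{\eta,\Omega}(z)\int_\Omega\beta(z-w)|f(w)|^2dw
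\le\delta\int_\Omega\beta(z-w)|f(w)|^2dw .
\]
Since $\int_\Omega|f|^2=\lambda_k$, we get
$\int_{G\setminus\Omega}|f|^2\le\delta\|\beta\|_1/\lambda_k$. The same argument for $H_{\Omega^c}$
gives $\int_{G\cap\Omega}|f|^2\le\delta\|\beta\|_1/(1-\lambda_k)$. As $\|f\|_2=1$, it follows that
$\int_G|f|^2\lesssim\min\{1,\delta/\eps\}$. Together with \eqref{eq_Jbound},
\[
\int_G\rho'\lesssim\eps^{1-\gamma}\min\{1,\delta/\eps\}\,|\partial\Omega|
\le\delta^{1-\gamma}|\partial\Omega| .
\]
Finally, by \eqref{eq_levels},
$|\{\rho'>\delta/2\}|\le|G^c|+\frac2\delta\int_G\rho'\lesssim\delta^{-\gamma}|\partial\Omega|$.
\end{proof}

For the asymptotic results put $\lambda_*=1-u_*$, and write $\lambda_A$ for
$\lambda^{R\Omega}_{A_{R\Omega}}$. By Theorem~\ref{th_weyl} and \eqref{eq_point}, for large $R$,
\begin{equation}\label{eq_dom}
|\rho_{R\Omega}-1_{R\Omega}|\le C_{g,\Omega}\,\omega_{\Theta,R\Omega}.
\end{equation}

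\begin{proof}[Proof of Theorem~\ref{th_profile}]
Let $R_j\to\infty$, and let $p_j$ be points such that the indicators of $E_j=R_j(\Omega-p_j)$
converge to $1_{\Pi_\nu}$ locally in measure. For small $\eps>0$ choose continuous functions with
\[
1_{(\lambda_*+2\eps,1]}\le\psi_1\le1_{(\lambda_*+\eps,1]},\qquad
1_{[\lambda_*-\eps,1]}\le\psi_2\le1_{(\lambda_*-2\eps,1]} .
\]
Since $\lambda_A\to\lambda_*$, for large $j$ we have
\begin{equation}\label{eq_sandwich}
\psi_1(H_{E_j})\le\pi(R_jp_j)^*P_{R_j\Omega}\,\pi(R_jp_j)\le\psi_2(H_{E_j}).
\end{equation}
For $0<u<1$ and $t\in\R$,
\[
\Prob\big(1-F_\nu(Y_\nu+t)>1-u\big)=F_\nu(q_\nu^-(u)-t).
\]
So Lemma~\ref{lem_half}(c) shows that, locally uniformly in $w$,
\[
F_\nu\big(q^-_\nu(u_*-2\eps)-w\cdot\nu\big)-o(1)\le\rho_{R_j\Omega}(R_jp_j+w)
\le F_\nu\big(q^-_\nu(u_*+2\eps)-w\cdot\nu\big)+o(1).
\]
Letting $\eps\to0$ and using the uniform continuity of $F_\nu$, we obtain \eqref{eq_bracket} at
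the points $R_jp_j+w$. By De Giorgi's theorem we may take $p_j=p\in\rb$, and this proves (a).

For (b), it suffices to show that any sequences $R_j\to\infty$ and $z_j\in\R^n$ have a subsequence
along which the difference tends to $0$. Write $z_j=R_jp_j+t_j\nu(p_j)$, where $R_jp_j$ is the
nearest boundary point in question. We may assume that $p_j\to p$ and
$t_j\to t\in[-\infty,\infty]$. Let $\nu=\nu(p)$. Then $F_{\nu(p_j)}\to F_\nu$ uniformly, and
$\tau_{\nu(p_j)}\to\tau_\nu$ because $F_\nu$ is strictly increasing.

If $t$ is finite, the $C^1$ assumption gives $1_{E_j}\to1_{\Pi_\nu}$ locally in measure. By the
first part of the proof, both terms tend to $F_\nu(\tau_\nu-t)$. If $t=\pm\infty$, then
$\omega_{\Theta,R_j\Omega}(z_j)\le\int_{|y|\ge|t_j|}\Theta\to0$. By \eqref{eq_dom}, both terms
tend to $0$ if $t=+\infty$ and to $1$ if $t=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_L1}]
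Let $e_R=\|\rho_{R\Omega}-1_{R\Omega}\|_1$.

(a) Put $\psi_\lambda(t)=\min\{t,\lambda\}-\lambda t$. The two sums in \eqref{eq_L1} differ by
less than $1$, and
\[
\tr\psi_{\lambda_A}(H_{R\Omega})=\lambda_A\sum_{k\le A}(1-\lambda_k)+(1-\lambda_A)\sum_{k>A}\lambda_k .
\]
Hence $e_R=2\tr\psi_{\lambda_A}(H_{R\Omega})+O(1)$. We have
$\partial_\lambda\psi_\lambda(t)=1_{\{t>\lambda\}}-t$, so
$|\psi_\lambda(t)-\psi_{\lambda_*}(t)|\le C|\lambda-\lambda_*|\,t(1-t)$ for $\lambda$ near
$\lambda_*$. As $D(R\Omega)=O(R^{n-1})$ and $\lambda_A\to\lambda_*$, we may replace $\lambda_A$ by
$\lambda_*$ at the cost of $o(R^{n-1})$.

The function $\psi_{\lambda_*}(1-F_\nu(t))$ equals $(1-u_*)F_\nu(t)$ for $t\le\tau_\nu$, and
$u_*(1-F_\nu(t))$ for $t\ge\tau_\nu$. Therefore
\begin{align*}
2\int_\R\psi_{\lambda_*}(1-F_\nu(t))\,dt&=2(1-u_*)\,\E(\tau_\nu-Y_\nu)_++2u_*\,\E(Y_\nu-\tau_\nu)_+\\
&=\E|Y_\nu-\tau_\nu|+(2u_*-1)(\E Y_\nu-\tau_\nu).
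\end{align*}
The last term integrates to $0$ against $\sigma$, and Proposition~\ref{prop_trace} gives the
formula. The limit is finite by Lemma~\ref{lem_half}(b), and positive because $Y_\nu$ has no atoms.

(c) By \eqref{eq_L1} it is enough to show that $R^{1-n}D(R\Omega)\to\infty$. If
$|\partial\Omega|<\infty$ and $g\notin M^*$, this follows from \eqref{eq_D}, \eqref{eq_cov} and
Fatou's lemma. If $|\partial\Omega|=\infty$, the vectors $y$ for which $y\cdot\nabla1_\Omega$ is a
finite measure form a proper subspace. For all other $y$, lower semicontinuity gives
$R^{1-n}|R\Omega\triangle(R\Omega-y)|\to\infty$, and Fatou's lemma applies again.

(b) Fix $0<\eps<\min\{u_*,1-u_*\}$. By Theorem~\ref{th_weyl}, only $O_\eps(R^{n-1})$ eigenvalues
lie in $[\eps,1-\eps]$, and $\lambda_A$ is one of them for large $R$. Thus
\[
0\le e_R-D(R\Omega)=\sum_{k\le A}(1-\lambda_k)^2+\sum_{k>A}\lambda_k^2\le\eps\,e_R+O_\eps(R^{n-1}).
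\]
By (c), $R^{n-1}=o(e_R)$. Hence $e_R\sim D(R\Omega)$, and \eqref{eq_D} completes the proof.
\end{proof}

\section{Retrieval of the domain}\label{sec_ret}

In \cite[Theorem 6.2]{AGR} the domain is estimated by the set $\{\rho_\Omega>1/2\}$, with an error
$O(|\partial\Omega|)$ for $g\in M^*$. Theorem~\ref{th_weak}(a) with $\delta=1/3$ extends this to
every window. For large domains, the right threshold gives an error of smaller order.

\begin{theo}\label{th_ret}
Let $g$ be any window. Let $\Omega$ have finite positive measure and finite perimeter, and assume
that $\sigma$-almost every normal is gap-free. If $u_R\to u\in(0,1)$, then
\[
\lim_{R\to\infty}\frac{\big|\{\rho_{R\Omega}>u_R\}\triangle R\Omega\big|}{R^{2d-1}}
=\int|q_\nu(u)-q_\nu(u_*)|\,d\sigma .
\]
The limit is $0$ if and only if $u=u_*$. In particular it is $0$ for
$u_R=1-\lambda^{R\Omega}_{A_{R\Omega}}$.
\end{theo}

\begin{proof}
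Let $\Phi_R$ be the indicator of the symmetric difference. Where $\Phi_R\neq0$ we have
$|\rho_{R\Omega}-1_{R\Omega}|\ge\min\{u_R,1-u_R\}$, so by \eqref{eq_dom}
$\omega_{\Theta,R\Omega}\ge c$ there, with $c>0$ independent of large $R$. Choose $r$ with
$\int_{|y|>r}\Theta\le c/2$, and let $\eta=e^{-|y|^2}$. Since $\Theta\le1$, we have
$\omega_{\Theta,R\Omega}\le c/2+e^{r^2}\omega_{\eta,R\Omega}$. Hence
$\Phi_R\le C\omega_{\eta,R\Omega}$.

By Theorem~\ref{th_profile}(a) and De Giorgi's theorem, the convergence assumption of
Lemma~\ref{lem_dct} holds, with $\Phi(p,\cdot)$ the indicator of the interval between $0$ and
$q_\nu(u_*)-q_\nu(u)$. This proves the formula. The last two claims follow from the strict
monotonicity of $q_\nu$ and from Theorem~\ref{th_weyl}.
\end{proof}

\begin{rem}\label{rem_level}
By Lemma~\ref{lem_gap}, the assumption holds for every window if $\Omega$ is a ball. For any $g$
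and $\Omega$, it holds for $e^{i\theta}\Omega$ with almost every $\theta$.

If $g$ is even or odd, then $Y_\nu$ is symmetric, so $u_*=1/2$. If $\Omega=-\Omega$, then
$q^-_{-\nu}(1/2)=-q^+_\nu(1/2)$ gives $b^-(1/2)=-b^+(1/2)$, and again $u_*=1/2$. In general $1/2$
is not the right threshold. Let $d=1$, let $\Omega$ be an equilateral triangle with normals
$\nu_1,\nu_2,\nu_3$, and let $g$ be the normalization of $\sum_i\pi(L\nu_i)\varphi$. Then $u_*$
lies between the smallest and the largest of the numbers $F_{\nu_i}(0)$, and these tend to $2/3$
as $L\to\infty$.
\end{rem}

\section{Sharpness}\label{sec_sharp}

\subsection{The exponents}
To prove Theorem~\ref{th_sharp}(a) we adjust the volumes of many small balls so that the first
eigenfunction spreads over a fixed proportion of them.

\begin{proof}[Proof of Theorem~\ref{th_sharp}(a)]
Let $M=\lfloor1/(16\delta)\rfloor$, which is large. Choose $r_0>0$ so that the functions
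$\phi_w=\pi(w)g-g$ satisfy $\|\phi_w\|_2^2\le1/64$ for $|w|\le r_0$, and let $r_1$ be the radius
of a ball of volume $1$. The $\phi_w$ form a compact set, so $\ip{\phi_w}{\pi(z)\phi_w}\to0$ as
$|z|\to\infty$, uniformly in $|w|\le r_0$. We can therefore choose points $z_1,\dots,z_M$, at
mutual distance greater than $2(r_0+r_1)$, such that
\begin{equation}\label{eq_gram}
\text{the Gram matrix of }(\pi(y_j)\phi_w)_{j\le M}\text{ has norm at most }1/32
\end{equation}
whenever $|y_j-z_j|\le r_1$ for all $j$ and $|w|\le r_0$.

\emph{Step 1: choice of the volumes.} Let $\Delta=\{v\in[0,1]^M:\sum v_j=1\}$. For $v\in\Delta$
let $B_j(v)$ be the closed ball of volume $v_j$ centered at $z_j$, and let $\Omega_v$ be the union
of the balls with $v_j>0$. Then $|\Omega_v|=1$ and
\[
|\partial\Omega_v|=C_n\sum_jv_j^{1-1/n}\le C_nM^{1/n}.
\]
Write $H_v=H_{\Omega_v}$ and let $\lambda(v)$ be its largest eigenvalue. Some $v_j$ is at least
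$1/M$, and $\Theta\ge1/2$ near $0$. Testing on $\pi(z_j)g$ gives $\lambda(v)\ge1/(2M)$.

Consider the positive operators $\Gamma$ of trace $1$ with $H_v\Gamma=\lambda(v)\Gamma$. For such
$\Gamma$ let $a_j$ be the mean of $\widetilde\Gamma$ over $B_j(v)$, with
$a_j=\widetilde\Gamma(z_j)$ if $v_j=0$. Let $\mathcal A(v)\subset[0,1]^M$ be the set of all
vectors $a$ so obtained. It is non-empty and convex, and
$v\cdot a=\tr(\Gamma H_v)=\lambda(v)$ for $a\in\mathcal A(v)$.

The map $v\mapsto\mathcal A(v)$ has a closed graph. Indeed, $H_v$ is compact and depends
continuously on $v$ in norm, and $\Gamma=\lambda(v)^{-2}H_v\Gamma H_v$. So along a convergent
sequence of $v$, the corresponding $\Gamma$ have a subsequence that converges in trace norm, and
then $\widetilde\Gamma$ converges uniformly.

Kakutani's fixed point theorem, applied on $\Delta\times[0,1]^M$ to
\[
(v,a)\mapsto\{v'\in\Delta:v'\cdot a=\min_ja_j\}\times\mathcal A(v),
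\]
now gives $v$ and $\Gamma$ with $\min_ja_j=v\cdot a=\lambda(v)$. Hence there are points
$y_j\in B_j(v)$ with $\widetilde\Gamma(y_j)\ge1/(2M)$ for all $j$.

\emph{Step 2: from points to a set of large measure.} Fix $|w|\le r_0$. By \eqref{eq_gram},
$\sum_j\|\Gamma^{1/2}\pi(y_j)\phi_w\|_2^2\le1/32$, so at most $M/4$ terms exceed $1/(8M)$. For the
other indices,
\[
\widetilde\Gamma(y_j+w)^{1/2}=\|\Gamma^{1/2}\pi(y_j)(g+\phi_w)\|_2
\ge(2M)^{-1/2}-(8M)^{-1/2}=(8M)^{-1/2}.
\]
Integrating over $w$, we get $|\{\widetilde\Gamma\ge1/(8M)\}|\gtrsim M$.

\emph{Step 3: choice of the eigenfunction.} Let $f_i$ be orthonormal eigenvectors of $\Gamma$ for
its non-zero eigenvalues $\kappa_i$, and let $h=\sum_i\pm\sqrt{\kappa_i}f_i$ with independent
random signs. This is a normalized first eigenfunction of $H_v$. We have
$\E|V_gh|^2=\widetilde\Gamma$ and $\E|V_gh|^4\le3\widetilde\Gamma^2$. By the Paley--Zygmund
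inequality, $\Prob(|V_gh(z)|^2>\widetilde\Gamma(z)/2)\ge1/12$ wherever $\widetilde\Gamma(z)>0$.
So for some choice of signs, $\rho_{\Omega_v}=|V_gh|^2$ exceeds $1/(16M)\ge\delta$ on a set of
measure $\gtrsim M$. After removing $\Omega_v$, which has measure $1$, we obtain
\[
\big|\{|\rho_{\Omega_v}-1_{\Omega_v}|>\delta\}\big|\gtrsim M\gtrsim M^{1-1/n}|\partial\Omega_v|
\gtrsim\delta^{-1+1/n}|\partial\Omega_v| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_sharp}(b)]
Let $\varphi_j=\pi(2^je_1)\varphi$ and $a_j=j^{-2}2^{-js}$, and let $g$ be the normalization of
$\sum_{j\ge1}a_j\varphi_j$. Since $\sum_{j,k}a_ja_k2^{js}2^{ks}<\infty$, condition \eqref{eq_Ms}
holds. All $\varphi_j$ are positive functions, so $\ip{g}{\varphi_j}\gtrsim a_j$. If
$\nu\cdot e_1\ge1/2$ and $t=2^{j-2}$, then for large $j$
\[
(1-F_\nu(t))^{1/2}\ge|\ip{g}{1_{(t,\infty)}(X_\nu)\varphi_j}|
\ge\ip{g}{\varphi_j}-\|1_{(-\infty,t]}(X_\nu)\varphi_j\|_2\gtrsim a_j,
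\]
because the last norm is $O(e^{-c4^j})$. Thus, with $\delta_j=c'a_j^2$ and $c'>0$ small, we have
$q_\nu^-(1-\delta_j)\ge2^{j-2}$ on a fixed spherical cap.

Let $\Omega$ be the unit ball. The set $\{\rho_{R\Omega}>1-\delta_j\}\triangle R\Omega$ is
contained in $\{|\rho_{R\Omega}-1_{R\Omega}|>\delta_j/2\}$. If the inequality in \eqref{eq_weak}
holds on balls with an exponent $\gamma'$, Theorem~\ref{th_ret} gives, for large $j$,
\[
2^j\lesssim\int|q_\nu(1-\delta_j)-q_\nu(u_*)|\,d\sigma\lesssim\delta_j^{-\gamma'}
\lesssim(j^42^{2js})^{\gamma'} .
\]
Hence $\gamma'\ge1/(2s)$.
\end{proof}

\subsection{Directions with a gap}

\begin{prop}\label{prop_gap}
Let $d=1$, $\Omega=[-1,1]^2$ and $g=g_++g_-$, where $g_\pm(t)=c\,(1-2|t\mp\frac32|)_+$ and $c>0$
normalizes $g$. Then $u_*=1/2$ and $q^\pm_{e_1}(u_*)=\pm1$. For $p=(1,a)$ and $w=(w_1,w_2)$,
\[
\lim_{R\to\infty}\rho_{R\Omega}(Rp+w)=
\begin{cases}F_{e_1}(1-w_1),&|a|<1/2,\\ F_{e_1}(-1-w_1),&1/2<|a|<1 .\end{cases}
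\]
\end{prop}

\begin{proof}
The window is even, so $u_*=1/2$, and $F_{e_1}=1/2$ exactly on $[-1,1]$. Both $|g|^2$ and
$|\hat g|^2$ have finite first moments, so $g\in M^*$ by the first statement of
Lemma~\ref{lem_half}(b).

Let $|a|<1$, $I_R=[-R(1+a),R(1-a)]$ and $H_R=H_{R(\Omega-p)}=H_{[-2R,0]\times I_R}$. Let
$f\in C_c^\infty(-1,1)$. Then $V_{g_+}f$ is supported in $-3\le x\le0$, and $V_{g_-}f$ in
$0\le x\le3$. So for $R\ge2$ we have $H_Rf=V_g^*(1_{I_R}(\xi)V_{g_+}f)$, which means that
\[
\widehat{H_Rf}=m_R\hat f,\qquad m_R(\xi)=\int_{\xi-I_R}\hat g\,\overline{\hat g_+}\,d\zeta .
\]
The integral of $\hat g\,\overline{\hat g_+}$ over $\R$ is $1/2$, and
\[
\hat g(\zeta)\overline{\hat g_+(\zeta)}=c_1\,\zeta^{-4}\sin^4(\pi\zeta/2)\,(1+e^{6\pi i\zeta}),
\qquad c_1>0 .
\]
The trigonometric factor has mean $3/8$. So the integrals over $\zeta>T$ and over $\zeta<-T$ are
both $c_2T^{-3}+O(T^{-4})$, with $c_2>0$. It follows that
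\[
R^3\big(\tfrac12-m_R(\xi)\big)\longrightarrow\kappa(a):=c_2\big((1+a)^{-3}+(1-a)^{-3}\big),
\]
and that the left-hand side is bounded by $C_a(1+|\xi|)^3$. By dominated convergence,
\begin{equation}\label{eq_band}
\big\|R^3(\tfrac12-H_R)f-\kappa(a)f\big\|_2\longrightarrow0 .
\end{equation}

Pass to a sequence of $R$ along which $R^3(\frac12-\lambda_A)\to\kappa_0\in[-\infty,\infty]$, and
put $P_R=\pi(Rp)^*P_{R\Omega}\pi(Rp)$. This projection lies between $1_{(\lambda_A,1]}(H_R)$ and
$1_{[\lambda_A,1]}(H_R)$. By \eqref{eq_band}, $P_Rf\to f$ if $\kappa(a)<\kappa_0$, and $P_Rf\to0$
if $\kappa(a)>\kappa_0$. By \eqref{eq_sandwich} and Lemma~\ref{lem_half}, $P_R$ tends strongly to
the identity on $L^2(-\infty,-1)$ and to $0$ on $L^2(1,\infty)$.

The function $\kappa$ is even and strictly increasing in $|a|$. So there is $a_0\in[0,1]$ such
that $P_R$ tends strongly to multiplication by $1_{(-\infty,\tau(p))}$, where $\tau(p)=1$ for
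$|a|<a_0$ and $\tau(p)=-1$ for $|a|>a_0$. Hence
\[
\rho_{R\Omega}(Rp+w)\to F_\nu(\tau(p)-w\cdot\nu).
\]
By reflection, the same holds on the left side of the square, with the same $a_0$. On the
horizontal sides it holds with $\tau(p)=0$, by Theorem~\ref{th_profile}, because $\hat g$ is
entire and even.

Finally, we apply Lemma~\ref{lem_dct} to $\Phi_R=\rho_{R\Omega}-1_{R\Omega}$, using \eqref{eq_dom}
and $\eta=\Theta+e^{-|y|^2}$. We have $\int\Phi_R=O(1)$ and
$\int_\R(F_\nu(\tau-t)-1_{\{t<0\}})\,dt=\tau-\E Y_\nu=\tau$. Therefore
$0=\int\tau(p)\,d\sigma=4(2a_0-1)$. So $a_0=1/2$ for every sequence considered, and the
proposition follows.
\end{proof}

\end{document}
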